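\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\d{\mathrm{d}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\H{\mathcal{H}}
\def\Kc{\mathcal{K}}
\def\DaD{${\rm D7}$--$\overline{\rm D7}$}

\begin{document}

\begin{center}
{\Large\textbf{Holographic Baryons with a Repulsive Core\\[4pt] and an Attractive Tail}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dymarsky, Melnikov and Sonnenschein argued that baryons on \DaD\ branes in the Klebanov--Strassler background attract at large distances when the lowest point $r_0$ of the branes lies far above the tip $r_\epsilon$. Whether the attraction can coexist with a repulsive core was left open. We show that it can. We derive the quadratic action and the baryon couplings of the relevant mesons, including the world-volume flux, which mixes the shape of the branes with two further scalars. For a baryon dissolved in the branes and every $r_0\geq 2r_\epsilon$, the lightest scalar that couples to it has mass below $0.8\,m_\omega$, and the central potential has a negative volume integral. At short distances the exchange of all meson towers sums to a closed form. It is repulsive for $2\leq r_0/r_\epsilon\leq 2.5$, so in this range the potential has a binding minimum at finite separation. For $r_0\geq 9r_\epsilon$ the core is absent. All bounds are derived analytically.
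\end{abstract}

\section{Introduction and overview}

The central force between two nucleons is repulsive at short range and attractive at long range, and nuclei owe their existence to the well in between. In meson exchange models the repulsion is carried by the isoscalar vector $\omega$ and the attraction by the scalar $\sigma$~\cite{Walecka}. A holographic model fixes the masses and couplings of these particles, so one can ask whether it produces such a well.

The Sakai--Sugimoto model~\cite{SS} does not. It has a repulsive core~\cite{core}, but Kaplunovsky and Sonnenschein found that scalar exchange cancels at most $1/9$ of it, and that the scalars are too heavy to compete at long range~\cite{KapS}. Dymarsky, Melnikov and Sonnenschein (DMS)~\cite{DMS} turned to the U-shaped \DaD\ branes~\cite{KupS,DKS} in the Klebanov--Strassler (KS) background~\cite{KS}. When the lowest point $r_0$ of the branes is far from the tip $r_\epsilon=\epsilon^{2/3}$, the $\sigma$ is a light pseudo-dilaton and the long-range force is attractive. Their argument for a core applies in the opposite limit $r_0\to r_\epsilon$, where a symmetry switches off the coupling of $\sigma$. They ended by asking whether a single value of $r_0$ can provide both.

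To our knowledge this question has remained open. The pseudo-dilaton at large $r_0$ was discussed further in~\cite{popcorn,BKS}. Ihl et al.~\cite{Ihl} computed the vector spectrum at $r_0=r_\epsilon$, but state that they cannot compare $m_\sigma$ with $m_\omega$. The main obstacle is the anti-self-dual flux on the branes. It is not known in closed form for $r_0>r_\epsilon$, and it affects masses and couplings at order one. We keep this flux and control it by inequalities.

Our approximations are those of DMS. The branes are probes, $N_f\ll M$, and we take $g_s\to0$ and $\lambda=g_sM\to\infty$, so that glueball and multi-meson exchanges drop out. The baryon is a D3-brane dissolved in the flavor branes and acts as a point source. We study the central isoscalar potential $V(x)$ and leave out the spin and isospin dependent forces. Within this framework we establish two results.

First, let $\sigma$ be the lightest scalar with a non-zero coupling to the baryon, and let $\omega$ be the lightest vector. For every $r_0\geq2r_\epsilon$,
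\begin{equation}\label{res1}
m_\sigma^2\leq 20\,\kappa\, m_\omega^2<(0.8\,m_\omega)^2\,,\qquad \int \d^3x\,V(x)<0\,.
\end{equation}
Here $\kappa<0.0313$ is an elementary function, defined in \eqref{kappa}, which falls like $(r_\epsilon/r_0)^6\log (r_0/r_\epsilon)$. In particular $V<0$ at large distances.

Second, at distances short compared with the meson Compton wavelengths, $V$ is a positive multiple of $(1-\eta)/|x|^2$. The ratio $\eta$ of attraction to repulsion is given by \eqref{eta}, and
\begin{equation}\label{res2}
\eta<1\quad\text{for}\quad 2\leq r_0/r_\epsilon\leq2.5\,,\qquad\qquad \eta>1\quad\text{for}\quad r_0/r_\epsilon\geq 9\,.
\end{equation}
Hence for $2\leq r_0/r_\epsilon\leq2.5$ the potential has a repulsive core, a negative minimum and an attractive tail.

DMS phrased the existence of a core as $g_\sigma<g_\omega$, which is the right condition for a sum of two Yukawa terms. In the model itself all mesons contribute at short distances, and the condition becomes $\eta<1$. We do not compare the couplings of the two lightest mesons by themselves. Nor do we show that the binding energy is small beyond the usual holographic factor $\lambda^{-2}$.

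Section~\ref{sec:mesons} derives the meson action and a lower bound on $m_\omega$. Section~\ref{sec:baryons} gives the position and couplings of the baryon. The two results are derived in section~\ref{sec:potential} and discussed in section~\ref{sec:concl}. The appendices contain the supporting estimates.

\section{Mesons}\label{sec:mesons}

\subsection{The model}

We set $\epsilon=g_sM\alpha'=1$, so masses are measured in units of $m_{\rm gb}=r_\epsilon/(\lambda\alpha')$. The radius is $r=r_\epsilon\cosh^{1/3}\tau$. We write $s,c,t$ for $\sinh\tau,\cosh\tau,\tanh\tau$, a dot for $\d/\d\tau$, and a subscript $0$ for values at the lowest point of the branes. Thus $r_0\geq2r_\epsilon$ means $c_0\geq8$. Define
\begin{equation}
K=\frac{(sc-\tau)^{1/3}}{s}\,,\qquad D=Kc\,,\qquad p=\frac{2}{3K^3c}\,,\qquad \ell=\frac{\tau-t}{t^2}\,.
\end{equation}
The ten-dimensional metric is $h^{-1/2}\d x^2+h^{1/2}\d s_6^2$. Over the equator of the $S^2$, the conifold metric and the $B$-field are~\cite{KS,DKS}
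\begin{equation}\label{metric}
\d s_6^2=\frac{\d\tau^2+w_3^2}{6K^2}+\frac D4\left(w_1^2+\tilde w_2^2+t^2\d\phi^2\right),\qquad B=-\frac{\ell}{4}\,w_1\wedge\tilde w_2\,.
\end{equation}
Here $\tilde w_2=w_2+\d\phi/c$, and the forms on $S^3$ obey $\d w_i=-\frac12\varepsilon_{ijk}w_j\wedge w_k$. We describe the warp factor by $f=hD^2$. The derivatives we need are
\begin{equation}\label{derivs}
u\equiv\frac{\dot D}{D}=t-\frac{1-p}{t}\,,\qquad \frac{\dot p}{p}=2t-3u\,,\qquad \dot f=2uf-\frac{4\ell}{3p}\,.
\end{equation}

A minimal four-cycle with anti-self-dual $\F=B+2\pi\alpha'F$ solves the D7 equations of motion~\cite{DKS}. The branes wrap $S^3$, whose volume is proportional to $c$, and follow a curve in the $(\tau,\phi)$ plane. If $\d l$ is the unwarped line element of that plane, the curve is a geodesic of
\begin{equation}\label{2d}
c^2\d l^2=\frac{\d\tau^2}{6P^2}+\frac{R^2}{4}\,\d\phi^2\,,\qquad P=\frac Kc\,,\qquad R=s\sqrt D\,.
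\end{equation}
We parametrize it by $z\in\mathbb R$, with $\d z=\sqrt6K\,\d l$ and $z=0$ at the lowest point, and write a prime for $\d/\d z$. Its angle $\gamma$ with the radial direction satisfies $\sin\gamma=R_0/R$, so that
\begin{equation}\label{profile}
\tau'=\cos\gamma\,,\qquad \Omega\equiv\frac{\phi'}{c}=\frac{\sqrt p}{s}\sin\gamma\,,\qquad \gamma'=-v\sin\gamma\,,\qquad v\equiv\frac{\dot R}{R}=\frac u2+\frac1t\,.
\end{equation}

Write the gauge field as $2\pi\alpha'A=-\frac14(A_1w_1+A_3w_3)$ and put $\beta_1=A_1$, $\beta_3=A_3-\ell$. Then
\begin{equation}\label{flux}
-4\F=\Big(\d A_1-A_3\frac{\d\phi}{c}\Big)\wedge w_1+\Big(\d A_3+A_1\frac{\d\phi}{c}\Big)\wedge w_3-\beta_1\tilde w_2\wedge w_3-\beta_3w_1\wedge\tilde w_2\,.
\end{equation}
For an arbitrarily parametrized curve, with $L=\sqrt6K\,\d l/\d z$, the self-dual part of $\F$ is measured by
\begin{equation}\label{defect}
\E_1=A_1'-\Omega A_3-L\beta_1\,,\qquad \E_3=A_3'+\Omega A_1-pL\beta_3\,.
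\end{equation}
On the background $L=1$ and $\E=0$. For $\beta=(\beta_1,\beta_3)$ this reads
\begin{equation}\label{asd}
\beta'=\mathsf M\beta+\begin{pmatrix}\Omega\ell\\-\dot\ell\cos\gamma\end{pmatrix},\qquad \mathsf M=\begin{pmatrix}1&\Omega\\-\Omega&p\end{pmatrix}.
\end{equation}
Homogeneous solutions grow exponentially with $z$. The flux of~\cite{DKS} is the unique bounded solution.

\subsection{The quadratic action}

Only the $U(1)$ fields invariant under the unbroken $SU(2)$ contribute to $V$. There is also a discrete symmetry: reflect $S^2$ in its equator and reverse the signs of $w_1$, $w_3$, $B$ and $A$. The displacement off the equator and the $w_2$ component of $A$ are odd under it, so they neither mix with the other fields nor couple linearly to the baryon. The component $A_z$ belongs to the vector sector. This leaves three scalars: the normal displacement $\xi$ of the curve and the fluctuations of $A_1$ and $A_3$.

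Let $g$ be the unwarped metric of the four-cycle. In an orthonormal frame, split $\F$ into a vector $\mathbf B$ of components along $S^3$ and a vector $\mathbf E$ of components with one leg along the curve. The DBI and Chern--Simons terms give the potential energy density
\begin{equation}\label{pot}
\sqrt g\left[\sqrt{\Big(1-\frac{\mathbf E\cdot\mathbf B}{h}\Big)^2+\frac{(\mathbf E+\mathbf B)^2}{h}}+\frac{\mathbf E\cdot\mathbf B}{h}\right]=\sqrt g\left[1+\frac{(\mathbf E+\mathbf B)^2}{2\H}+\dots\right].
\end{equation}
We have expanded around $\mathbf E=-\mathbf B$, and $\H=h+\mathbf B^2$. From \eqref{metric} and \eqref{flux},
\begin{equation}
\begin{gathered}
\H=\frac{n}{D^2}\,,\qquad n=f+\beta_3^2+b\,,\qquad b\equiv\frac{\beta_1^2}{p}\,,\\
(\mathbf E+\mathbf B)^2=\frac{(6K^2)^2}{16}\left(\E_3^2+p\,\E_1^2\right).
\end{gathered}
\end{equation}

For anti-self-dual flux, $\sqrt{\det(h^{1/2}g+\F)}=\H\sqrt g$, and the symmetric part of $(h^{1/2}g+\F)^{-1}$ is $h^{1/2}g^{-1}/\H$. The kinetic terms are therefore
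\begin{equation}\label{kin}
-\sqrt g\left[\tfrac12\H(\partial_\mu\xi)^2+\tfrac12 g^{ab}\F_{\mu a}\F^\mu{}_b+\tfrac14\H\,\F_{\mu\nu}\F^{\mu\nu}\right].
\end{equation}
The other Ramond--Ramond couplings need four Minkowski legs from the fluctuations, and at quadratic order they give only the total derivative $\F_{\mu\nu}\tilde\F^{\mu\nu}$. The vector part of \eqref{kin} is known~\cite{DKS,CDK}. Related actions for magnetized D7-branes were derived in~\cite{MMS}.

We now linearize \eqref{defect}. With $y=\sqrt6K\xi$, a normal displacement gives
\begin{equation}
\delta\tau=y\sin\gamma\,,\qquad \vartheta\equiv\frac{\delta\phi}{c}=-\frac{\sqrt p}{s}\,y\cos\gamma\,,\qquad \delta\Omega-\vartheta'=-\frac{\sqrt p}{c}\,y\,.
\end{equation}
Since the curve is a geodesic, $c\,\d l$ is unchanged at first order, so $\delta L=(u-2t)\delta\tau$. By \eqref{flux}, the combinations that appear in $\F_{\mu a}$ are
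\begin{equation}
a_1=\delta A_1-\vartheta A_3\,,\qquad a_3=\delta A_3+\vartheta A_1\,.
\end{equation}
Substituting, and using the background equations, we find
\begin{align}
\E&=a'-\mathsf Ma+Ty\,,\label{lin}\\
T_1&=\frac{\sqrt p}{s}\Big[t(\beta_3+\ell)+\big((1-p)\beta_3+\ell\big)\cos\gamma\Big]+(2t-u)\beta_1\sin\gamma\,,\notag\\
T_3&=p\,(\dot\ell+2u\beta_3)\sin\gamma-\frac{\sqrt p}{s}\big[t-(1-p)\cos\gamma\big]\beta_1\,.\notag
\end{align}

The first term of \eqref{pot} is the length in the metric \eqref{2d}. Its second variation is fixed by the Gaussian curvature, which equals $-6P^2\Kc$ with
\begin{equation}\label{curv}
\Kc=\dot v+v(v+u-2t)=q\Big(1-\frac{3q}{4}\Big)+\frac{3}{4c^2}\left[1-\frac{(1-p)^2}{t^2}\right],\qquad q\equiv p-\frac23\,.
\end{equation}
We have $q>0$. The inequalities $2s^3/(3c)\leq sc-\tau\leq 2s^3/3$ give $1/c\leq p\leq1$. Hence
\begin{equation}\label{kappa}
0<\Kc\leq\bar\Kc\equiv q+\frac{3}{4c^2}\,,\qquad\text{and we set}\qquad \kappa=\bar\Kc(\tau_0)\,.
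\end{equation}

Put $\Phi=(\xi,a_1,a_3)$, $\zeta=c\,\xi$ and $C=pn/4$. Up to a common factor, the scalar kinetic and potential terms are
\begin{align}
N[\Phi]&=\int\d z\left[C\xi^2+\frac{D}{16}\left(a_3^2+p\,a_1^2\right)\right],\label{N}\\
U[\Phi]&=\int\d z\left[P\left(\zeta'^2+\Kc\zeta^2\right)+\frac{D^2}{16C}\left(\E_3^2+p\,\E_1^2\right)\right].\label{U}
\end{align}
With the same factor removed, those of a vector with wavefunction $\psi$ are
\begin{equation}
\int\d z\,C\psi^2\,,\qquad\int\d z\,D\psi'^2\,.
\end{equation}
A fluctuation is admissible if both terms are finite, and the squared masses are the eigenvalues of the potential term relative to the kinetic one. Since $\Kc>0$, this sector has no tachyon for any $r_0$. For the conformal case without flux see~\cite{KupS,ASW}.

\subsection{The mass of the vector meson}

Assume $c_0\geq8$. For any positive function $\varphi$, integration by parts gives the standard inequality $\int D\psi'^2\geq-\int\psi^2(D\varphi')'/\varphi$. We take $\varphi=e^{-\tau/3}$. By \eqref{profile} and \eqref{A1},
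\begin{equation}
-\frac{(D\varphi')'}{D\varphi}=\frac v3\sin^2\gamma+\frac13\Big(u-\frac13\Big)\cos^2\gamma\geq\frac19+\frac13\sin^2\gamma\,.
\end{equation}
Let $\Delta=\tau-\tau_0$ and $n_*=\frac32\tau_0+1.92>6$. Appendix~\ref{app:bg} gives $n\leq n_*e^{\Delta/4}$, $D\geq D_0e^{2\Delta/3}$, $p\leq p_0$ and $\sin^2\gamma\geq e^{-2.704\Delta}$. Therefore
\begin{equation}\label{momega}
m_\omega^2\geq\frac{4D_0}{p_0n_*}\,\min_{\Delta\geq0}\,e^{5\Delta/12}\Big(\frac19+\frac13e^{-2.704\Delta}\Big)\geq\frac{4D_0}{5p_0n_*}\,.
\end{equation}
The minimum is attained at $e^{2.704\Delta}\approx16.5$ and exceeds $0.202$.

The function $D\bar\Kc/p$ decreases with $\tau$, and $n\geq1.455\tau_0-0.43$ by \eqref{A3}. Since $n_*<1.69\,(1.455\tau_0-0.43)$, we obtain the comparison needed below:
\begin{equation}\label{compare}
\sup_z\frac{D\Kc}{C}\leq\frac{4D_0\,\kappa}{p_0(1.455\tau_0-0.43)}\leq 8.45\,\kappa\,m_\omega^2\,.
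\end{equation}

\section{Baryons}\label{sec:baryons}

The baryon is a D3-brane on $S^3$ carrying $M$ units of $U(1)$ charge~\cite{Witten,DMS}. When dissolved in the flavor branes it shares their position and their flux along $S^3$. Its DBI energy is the D3 tension times $\H^{1/2}$ times the unwarped volume $16\pi^2c/(4\sqrt6)$. In units of $Mr_\epsilon/(2\pi\alpha')$ this is
\begin{equation}\label{mass}
E=\frac{\sqrt n}{\sqrt6K}=\sqrt{CD}\,.
\end{equation}
The last form is the Bogomolny mass of a small instanton in the Yang--Mills action with coefficients $C$ and $D$, so the two descriptions agree. In the same units the baryon has unit charge under $2\pi\alpha'A_0$.

Under a general variation, $\delta\beta_1=a_1+\vartheta(\beta_3+\ell)$ and $\delta\beta_3=a_3-\vartheta\beta_1-\dot\ell\,\delta\tau$. Hence
\begin{equation}\label{var}
K^2\,\delta\Big(\frac{n}{K^2}\Big)=X\,\delta\tau+\frac{s}{\sqrt p}\,Y\vartheta+2\Big(\beta_3a_3+\frac{\beta_1a_1}{p}\Big)\,,
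\end{equation}
where
\begin{align}
X&=2tf-\frac{4\ell}{3p}-2\dot\ell\beta_3+2(t-u)(\beta_3^2+b)+(3u-2t)\,b\,,\label{X}\\
Y&=\frac{2\beta_1}{s\sqrt p}\,\big[(1-p)\beta_3+\ell\big]\,.\label{Y}
\end{align}

A unit step along the curve has $\delta\tau=\cos\gamma$, $\vartheta=\Omega$ and $a=(\beta_1,p\beta_3)$. So $E'$ has the sign of
\begin{equation}\label{force}
\Gamma=X\cos\gamma+Y\sin\gamma+2W\,,\qquad W=p\beta_3^2+b\,.
\end{equation}
The baryon sits at a minimum $z_B$ of $E$. Because of the flux this is not the lowest point of the branes. In appendix~\ref{app:pos} we show that for $c_0\geq8$ every zero of $\Gamma$ obeys
\begin{equation}\label{pos}
-0.4<z_B<0\,,\qquad \tau_B<\tau_0+0.104\,,\qquad 0.59\leq\beta_3(z_B)\leq1.12\,,
\end{equation}
and that $\beta_3(z_B)\leq1$ if also $c_0\leq16$. We therefore need not know whether the minimum is unique.

The linear coupling of the baryon to the scalars is the variation of $E$ at $z_B$:
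\begin{equation}\label{J}
J[\Phi]=\frac{Z}{2\sqrt n}\,\xi+\frac{\beta_3a_3+\beta_1a_1/p}{\sqrt6K\sqrt n}\,,\qquad Z=X\sin\gamma-Y\cos\gamma\,.
\end{equation}
The second term is absent when the flux is neglected.

\section{Meson induced potential}\label{sec:potential}

Integrating out the mesons between two static baryons gives
\begin{equation}\label{V}
V(x)=V_0\int\frac{\d^3k}{(2\pi)^3}\,e^{ikx}\,\big[G_V(k)-G_S(k)\big]\,,\qquad V_0=\frac{8\pi^3m_{\rm gb}}{g_sN_f}\,,
\end{equation}
with $x$ in units of $m_{\rm gb}^{-1}$. In terms of normalized vector modes $\psi_i$ and scalar modes $\Phi_i$,
\begin{equation}
G_V=\sum_i\frac{\psi_i(z_B)^2}{k^2+m_{V,i}^2}\,,\qquad G_S=\sum_i\frac{g_i^2}{k^2+m_i^2}\,,\qquad g_i=J[\Phi_i]\,.
\end{equation}
Only the positivity of the weights will be used, so discreteness of the spectra is not essential.

\subsection{Short distances}

Consider $\lambda^{-1/2}\ll|x|\ll1$, where the lower limit is the size of the baryon~\cite{DMS}. As in~\cite{KapS}, the potential here is the leading singularity of a Green function in the four dimensions $(\vec x,z)$. That singularity depends only on the terms with two derivatives.

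For $A_0$ and for $\xi$ these terms are $C\nabla^2+D\partial_z^2$, with Green function $1/(4\pi^2\sqrt{CD}\,|x|^2)$ at equal $z$. By \eqref{N} and \eqref{U}, the operators for $a_3$ and $a_1$ are the same one multiplied by $D/(16C)$ and $pD/(16C)$. The mixing terms have fewer derivatives. Using \eqref{J} we find
\begin{equation}\label{eta}
V(x)\simeq\frac{V_0\,(1-\eta)}{4\pi^2E\,|x|^2}\,,\qquad \eta=\frac{Z^2}{4n}+p^2\beta_3^2+b\,,
\end{equation}
with everything evaluated at $z_B$. The condition $\Gamma=0$ gives $Z^2=X^2+Y^2-4W^2$, and so
\begin{equation}\label{Psi}
\Psi\equiv n(1-\eta)=f\,(1-p^2\beta_3^2-b)+\beta_3^2+b-(1-p)^2b\,\beta_3^2-\tfrac14\left(X^2+Y^2\right).
\end{equation}

Suppose $8\leq c_0\leq16$. We insert $(1-p)^2\leq1/9$ and the upper bounds \eqref{AX} and \eqref{AY} on $X$ and $Y^2$. The resulting lower bound on $\Psi$ decreases with $p$ and $b$ and increases with $\dot\ell$. It also decreases with $f$, because $X>2$, so we may set $f=\frac32(\tau-\frac14)$. After this substitution it decreases with $\tau$. We split the range in two and use the following values from appendix~\ref{app:bg} and \eqref{pos}:
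\begin{center}
\begin{tabular}{c|cccc}
 & $\tau_B\leq$ & $p\leq$ & $\dot\ell\geq$ & $b\leq$\\\hline
$8\leq c_0\leq12$ & 3.29 & 0.687 & 0.943 & 0.106\\
$12\leq c_0\leq16$ & 3.57 & 0.678 & 0.969 & 0.058
\end{tabular}
\end{center}
The two rows give, respectively,
\begin{align}
\Psi&\geq4.17-1.165\,\beta_3^2-\tfrac14\left(4.66-1.886\,\beta_3+\tfrac23\beta_3^2\right)^2,\\
\Psi&\geq4.74-1.30\,\beta_3^2-\tfrac14\left(4.91-1.938\,\beta_3+\tfrac23\beta_3^2\right)^2.
\end{align}
Both right-hand sides are concave in $\beta_3$. At $\beta_3=0.59$ they exceed $0.19$ and $0.28$, and at $\beta_3=1$ they exceed $0.04$ and $0.12$. Thus $\Psi>0$ on the whole allowed interval. Since $2.5^3<16$, this proves the first part of \eqref{res2}.

It also provides a check on the description of the baryon. DMS decide whether the D3-brane dissolves by comparing the force that pulls it off the flavor branes with the tension of $M$ strings. By \eqref{J} the ratio of the two is $Z/(2\sqrt n)\leq\sqrt\eta<1$, so in this range the strings hold it in place.

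Now suppose $r_0\geq9r_\epsilon$, so that $\tau_B>7.28$. From \eqref{pos}, \eqref{A3} and \eqref{AX},
\begin{equation}
\Psi\leq f\left(1-\tfrac49\beta_3^2\right)+\beta_3^2-\tfrac14X^2\leq1.268\,\tau_B+0.04-\tfrac14\left(0.887\,\tau_B-0.31\right)^2<0\,.
\end{equation}
This is the second part of \eqref{res2}.

\subsection{Large distances}

A light scalar gives no force unless it couples to the baryon. We bound the mass and establish the coupling together, by using the baryon's own static field as a trial function. Let $\Phi_J$ minimize $U-2J$. It has components $g_i/m_i^2$, so $U[\Phi_J]=\sum g_i^2/m_i^2=G_S(0)$ and $N[\Phi_J]=\sum g_i^2/m_i^4$. The lightest mode with $g_i\neq0$ therefore satisfies
\begin{equation}\label{rayleigh}
m_\sigma^2\leq G_S(0)\big/N[\Phi_J]\,.
\end{equation}

To find $\Phi_J$ we take $\zeta$ and $\E$ as the independent variables, which removes the mixing from \eqref{U}. Let $\chi$ solve
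\begin{equation}\label{chi}
\chi'=-\mathsf M^{T}\chi\,,\qquad\chi(z_B)=2\,(\beta_1/p,\ \beta_3)\,.
\end{equation}
By \eqref{lin}, $(\chi\cdot a)'=\chi\cdot(\E-Ty)$. Integrating from $z_B$ to infinity and using $y=\sqrt6P\zeta$, we rewrite the source as
\begin{equation}\label{source}
\begin{gathered}
\nu J[\Phi]=\int\zeta\,\d j-\frac{1}{\sqrt6P_B}\int_{z_B}^\infty\chi\cdot\E\,\d z\,,\qquad \nu=2c_B\sqrt{n_B}\,,\\
\d j=\left[Z\,\delta(z-z_B)+\theta(z-z_B)\,\frac{P}{P_B}\,\chi\cdot T\right]\d z\,.
\end{gathered}
\end{equation}
The minimizer has bounded $\zeta$ and $\E=O(ze^{-2z})$ supported at $z>z_B$. The corresponding $a$ decays at least like $e^{-2|z|/3}$, so $\Phi_J$ is admissible.

Define
\begin{equation}
j_0=\int\d j\,,\qquad I=\int P\Kc\,\d z\,,\qquad \d w=P\Kc\,\d z/I\,.
\end{equation}
Split $\zeta$ into its mean with respect to the probability measure $w$ and a remainder. These two parts and $\E$ are mutually orthogonal in $U$. Hence $G_S(0)=\sup J^2/U$ is a sum of three non-negative terms,
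\begin{equation}\label{split}
\nu^2G_S(0)=j_0^2/I+G_\perp+G_\E\,.
\end{equation}
Appendix~\ref{app:resp} shows that the first term cannot vanish and controls the other two. For $c_0\geq8$,
\begin{equation}\label{est}
j_0\geq0.77\,\tau_B-0.52>1.61\,,\qquad I\leq1.54\,\kappa P_0\,,\qquad G_\perp+G_\E\leq40\,\kappa\,j_0^2/I\,.
\end{equation}

Next we vary $U-2J$ by a constant shift of $\zeta$ at fixed $\E$. This gives $\nu\int P\Kc\,\zeta_J\,\d z=j_0$. Since $c^2P=D$, the Cauchy--Schwarz inequality yields
\begin{equation}
\frac{j_0^2}{\nu^2}\leq\int\frac{C\zeta_J^2}{c^2}\,\d z\int P\Kc\,\frac{D\Kc}{C}\,\d z\leq N[\Phi_J]\;I\,\sup_z\frac{D\Kc}{C}\,.
\end{equation}
Combining this with \eqref{rayleigh}, \eqref{split}, \eqref{est} and \eqref{compare},
\begin{equation}
m_\sigma^2\leq(1+40\kappa)\,8.45\,\kappa\,m_\omega^2\leq20\,\kappa\,m_\omega^2\,,
\end{equation}
because $\kappa<0.0313$. The vector contribution to $V$ decays at least like $e^{-m_\omega|x|}$, and every scalar contributes with a negative sign. So $V<0$ at large $|x|$.

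It remains to consider the volume integral, which equals $V_0\,[G_V(0)-G_S(0)]$. The static vector Green function is $G_V(0)=I_+I_-/(I_++I_-)$, where $I_\pm$ are the integrals of $1/D$ on the two sides of $z_B$. By \eqref{A1} and \eqref{A2}, $D\geq D_0\cosh^{1/2}(4z/3)$. Therefore
\begin{equation}
G_V(0)\leq\frac14\int\frac{\d z}{D}\leq\frac{3\,{\rm B}(\frac14,\frac12)}{16\,D_0}<\frac{1}{D_0}\,,
\end{equation}
where B is the Euler beta function. For the scalars, \eqref{pos} gives $c_0^2/c_B^2>0.81$ and $n_B\leq\frac32\tau_B+1$. Then \eqref{est} gives $j_0^2/n_B>\frac12$, and
\begin{equation}
G_S(0)\geq\frac{j_0^2}{4c_B^2n_BI}\geq\frac{0.81}{8\cdot1.54\,\kappa D_0}>\frac{2}{D_0}\,.
\end{equation}
The integrated attraction is thus more than twice the integrated repulsion. This completes the derivation of \eqref{res1}.

\section{Conclusions}\label{sec:concl}

For $2\leq r_0/r_\epsilon\leq2.5$ the central potential is positive at short distances and approaches zero from below at large distances. It therefore has a negative minimum at a separation of order $m_{\rm gb}^{-1}$, with depth of order $m_{\rm gb}/g_s$. The zero-point energy in this well is smaller by a factor of order $1/M$, so the well binds. The endpoints of the range reflect our estimates and are not sharp. Some upper limit is unavoidable, since the dissolved baryon has no core for $r_0\geq9r_\epsilon$. At such values DMS expect the D3-brane to leave the flavor branes, and our results do not cover that configuration.

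The mechanism differs from the one proposed in~\cite{DMS}, as it does not need the antipodal limit. The $\sigma$ is light because its mass is controlled by the curvature $\Kc$, which falls like $r^{-6}\log r$. The ratio $\eta$ changes much more slowly with $r_0$. The scalar thus becomes light well before the attraction overcomes the core.

The flux also changes the antipodal limit itself. Let $\tau$ run over the real line and use the same frame $w_i$ on both branches. Then $\beta_1=0$ and\footnote{Smoothness of $B$ at the tip requires $\ell$ to be continued as an odd function. References~\cite{DKS,Ihl} continue it as an even one. For $\tau_0>0$ the issue does not arise.}
\begin{equation}
\beta_3(\tau)=\int_\tau^\infty\dot\ell(\tau_1)\,\exp\Big(-\int_\tau^{\tau_1}p\Big)\,\d\tau_1>0\,.
\end{equation}
The emergent $U(1)$ symmetry forbids a coupling to $\xi$, as DMS observed. But $a_3$ is neutral and does couple, giving $\eta=p^2\beta_3^2>0$. The scalar attraction cannot be tuned to zero in this way.

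Two questions remain open. One is the ordering of $m_\sigma$ and $m_\omega$ near $r_0=r_\epsilon$, where the mixing $T$ must be included. The other is whether some $r_0<2r_\epsilon$ gives the near cancellation of attraction and repulsion seen in real nuclei. Equations \eqref{asd}, \eqref{N}, \eqref{U} and \eqref{J} hold for all $r_0>r_\epsilon$ and reduce both questions to linear ordinary differential equations.

\appendix

\section{Bounds on the background}\label{app:bg}

In the appendices $c_0\geq8$. All decimal constants are values of elementary functions, rounded in the safe direction.

\subsection*{Geometry}

We have
\[
q=\frac{2(\tau-t)}{3(sc-\tau)}\,,\qquad \frac{\dot q}{q}=\frac{t^2}{\tau-t}-\frac{2s^2}{sc-\tau}<-1.4\,,\qquad \dot\ell=1-\frac{2(\tau/t-1)}{s^2}\,,
\]
and $\dot\ell$ is increasing. At $c=8$ one finds $2.7686<\tau<2.7687$, $q<0.01951$, $1.8<\ell<1.805$, $\dot\ell>0.943$ and $\bar\Kc<0.0313$. At $c=12$ one finds $\tau<3.177$, $p<0.678$ and $\dot\ell>0.969$. At $c=16$, $\tau<3.465$.

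Since $q>2/(3c^2)$, we have $t(u-\frac23)=q-\frac13(1-t)(1+3t)>0$. Together with \eqref{derivs} and \eqref{profile} this gives
\begin{equation}\label{A1}
\begin{gathered}
\tfrac23<u<p<0.687\,,\qquad\tfrac43<v<1.352\,,\qquad 0.943<\dot\ell<1\,,\\
0.313<t-u<\tfrac13\,,\qquad 0<3u-2t<0.06\,,\qquad \sqrt p/s<0.105\,.
\end{gathered}
\end{equation}
Integrating $\gamma'=-v\sin\gamma$, and using $PR=t\sqrt{2/(3p)}$ and $\dot{\bar\Kc}/\bar\Kc<-v$, we obtain
\begin{equation}\label{A2}
\begin{gathered}
\tanh\tfrac43|z|\leq|\cos\gamma|\leq\tanh1.352|z|\,,\qquad \d z\leq\tfrac34\,|\d\gamma|/\sin\gamma\,,\\
\sin\gamma\leq P/P_0\leq1.023\sin\gamma\,,\qquad\bar\Kc\leq\kappa\sin\gamma\,.
\end{gathered}
\end{equation}

To bound the warp factor we start from the identity
\[
\tfrac32(\tau-1)p-\ell=\frac{(\tau-1)(\tau-t)}{sc-\tau}-\frac{\tau-se^{-\tau}}{s^2}\,.
\]
Here $0.99<s^2/(sc-\tau)<1.05$ and $0.49<se^{-\tau}<0.5$. So the right-hand side lies between $0$ and $[1.05(\tau-1)(\tau-0.99)-\tau+0.5]/s^2$. The latter is below $0.02$, as one sees from $s^2\geq63(1+2\delta+2\delta^2)$, where $\delta$ is the distance in $\tau$ from the point $c=8$. Thus $\frac32(\tau-1)-0.03\leq\ell/p\leq\frac32(\tau-1)$. We insert this and $\frac23<u<0.687$ into $f=\frac43D^2\int_\tau^\infty\ell/(pD^2)$ and find
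\begin{equation}\label{A3}
1.455\,\tau-0.43\leq f\leq\tfrac32\left(\tau-\tfrac14\right).
\end{equation}

\subsection*{Flux}

The source in \eqref{asd} has norm at most $1$, and the symmetric part of $\mathsf M$ is at least $\frac23$. Integrating down from $z=+\infty$ gives $|\beta|\leq\frac32$. The components obey
\begin{equation}\label{Aint}
\beta_1=-\int_z^\infty e^{z-z_1}\,\Omega\,(\beta_3+\ell)\,\d z_1\,,\qquad
\beta_3=\int_z^\infty e^{-\int_z^{z_1}p}\,\big(\dot\ell\cos\gamma+\Omega\beta_1\big)\,\d z_1\,.
\end{equation}

Let $S=\sqrt p\,(\ell+\frac32)/s$. Since $\dot S/S<-0.69<-v/2$, we have $0<\Omega(\beta_3+\ell)\leq S_0\sin^{3/2}\gamma$. The Cauchy--Schwarz inequality and $\int\sin^3\gamma\,\d z\leq3\pi/8$ then give $0\leq-\beta_1\leq S_0\sqrt{3\pi/16}$. As $S<0.345$ at $c=8$ and $S<0.255$ at $c=12$,
\begin{equation}\label{A4}
-0.265\leq\beta_1\leq0\,,\qquad b\leq0.106\,,\qquad b\leq0.058\ \ \text{if}\ \ c_0\geq12\,.
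\end{equation}
It follows that $\beta_3^2+b\leq2.29$ and $n\leq\frac32\tau+1.92$.

For $\beta_3$ we use $|\Omega\beta_1|\leq0.028\sin\gamma$, the concavity of $\tanh$, and
\[
\int_0^\infty e^{-2z/3}\tanh\tfrac43z\;\d z=3\int_0^1\frac{\d x}{1+x^4}-\frac32=1.1009\ldots
\]
Then \eqref{Aint} gives
\begin{equation}\label{A5}
\begin{gathered}
\beta_3(0)\leq1.014\cdot1.101<1.12\,,\\
\beta_3(z)\geq\frac{0.943\cdot1.1009}{1.0305^2}-0.028\cdot\frac{3\pi}{8}>0.94\qquad(z\geq0)\,,
\end{gathered}
\end{equation}
where $1.014$ and $1.0305$ are the ratios $1.352/\frac43$ and $0.687/\frac23$.

For $z<0$ the integrand in the formula for $\beta_3$ is negative, so $\beta_3\leq1.12\,e^{-2|z|/3}$. By \eqref{A2}, the integral of $|\cos\gamma|$ over $[-0.4,0]$ lies between $0.101$ and $0.104$. Hence
\begin{equation}\label{A6}
\begin{aligned}
\beta_3&\geq0.94\,e^{-0.275}-0.104-0.012>0.59 &&(-0.4\leq z\leq0)\,,\\
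\beta_3&\leq1.12\,e^{-0.266}-0.943\cdot0.101\,e^{-0.275}<0.79 &&(z\leq-0.4)\,.
\end{aligned}
\end{equation}

Finally, inserting these bounds into \eqref{X} and \eqref{Y} gives
\begin{gather}
\begin{aligned}
X&\geq0.887\,\tau+1.146-2\dot\ell\beta_3+0.626\,\beta_3^2>2\,,\\
X&\leq2f-2(\tau-1)+0.04-2\dot\ell\beta_3+\tfrac23\beta_3^2+0.73\,b\,,
\end{aligned}\label{AX}\\
-0.19\leq Y\leq0\,,\qquad Y^2\leq0.34\,b\,.\label{AY}
\end{gather}

\section{Position of the baryon}\label{app:pos}

The energy $E$ diverges as $z\to\pm\infty$, so it has a minimum. For $z\geq0$, equations \eqref{A5}, \eqref{AX} and \eqref{AY} give $\Gamma\geq-0.19+\frac43(0.94)^2>0$.

For $z\leq-0.4$ we have $\cos\gamma<-0.487$ and $Y\leq0$, so
\[
-\Gamma\geq0.487\,\big(3.6-2\dot\ell\beta_3+0.626\,\beta_3^2\big)-1.374\,\beta_3^2-0.212\,.
\]
The right-hand side is concave in $\beta_3$. It exceeds $0.5$ at $\beta_3=-1.5$ and $0.1$ at $\beta_3=0.79$. By \eqref{A6} it is therefore positive. All zeros of $\Gamma$ thus lie in $(-0.4,0)$, and \eqref{pos} follows from \eqref{A2}, \eqref{A5} and \eqref{A6}.

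Suppose now that $c_0\leq16$ and $\beta_3(z_B)>1$. Then $|z_B|<\frac32\log1.12<0.17$, so $|\cos\gamma|<0.23$. Also $X<3.8$ by \eqref{A3} and \eqref{AX}. This gives $\Gamma>-0.23\cdot3.8-0.19+\frac43>0$, a contradiction.

\section{Static response to a baryon}\label{app:resp}

Here we prove \eqref{est}. At $z_B$ we have $\sin\gamma>0.869$ and $|\cos\gamma|<0.494$. So \eqref{pos}, \eqref{AX} and \eqref{AY} give $Z\geq0.77\,\tau_B-0.37$. For $z\geq z_B$ we have $0.59\leq\beta_3\leq\frac32$, and \eqref{lin} and \eqref{A2} give
\begin{equation}
1.15\sin\gamma\leq T_3\leq2.14\,,\qquad|T_1|\leq0.59\,,\qquad P/P_B\leq1.18\sin\gamma\,.
\end{equation}

\paragraph{The total source.} By \eqref{chi}, $|\chi|\leq2.4\,e^{-2(z-z_B)/3}$. The ratio $\rho=\chi_1/\chi_3$ obeys $\rho'=-(1-p)\rho+\Omega(1+\rho^2)$. It starts inside $(-0.7,0.7)$, and the flow points inward at both ends of this interval. Hence $\chi_3>0$ and $\chi\cdot T\geq\chi_3\,(1.15\sin\gamma-0.413)$.

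The density of $j$ can therefore be negative only where $\sin\gamma<0.36$, which requires $z>1.2$. Its negative part has total mass at most
\[
2.4\,e^{-0.8}\cdot0.413\cdot1.18\cdot\tfrac34\arcsin0.36<0.15\,.
\]
So $j_0\geq Z-0.15$, which is the first bound in \eqref{est}. The second follows from \eqref{A2} and $\int\sin^2\gamma\,\d z\leq\frac32$.

\paragraph{The term $G_\perp$.} For a measure $\mu$, let $\tilde\mu(z)$ be $\mu(z,\infty)$ for $z>0$ and $-\mu(-\infty,z)$ for $z<0$. If $\int\zeta\,\d w=0$, then $\int\zeta\,\d j=\int\zeta'\,(\tilde j-j_0\tilde w)\,\d z$. Therefore
\begin{equation}\label{Gperp}
G_\perp^{1/2}\leq\Big(\int\frac{\tilde j^2}{P}\,\d z\Big)^{1/2}+j_0\Big(\int\frac{\tilde w^2}{P}\,\d z\Big)^{1/2}.
\end{equation}
The function $\tilde j$ vanishes for $z<z_B$, and $|\tilde j|\leq j_0+0.15\leq1.1\,j_0$ everywhere. For $z>0$ the density of $j$ is at most $6.4\,e^{-2z/3}\sin\gamma$ in absolute value, so also $|\tilde j|\leq9.6\,e^{-2z/3}\sin\gamma$. Using both bounds,
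\[
P_0\int\frac{\tilde j^2}{P}\,\d z\leq(1.1\,j_0)^2\,\frac{0.4}{0.869}+1.1\,j_0\cdot14.4\leq10.4\,j_0^2\,.
\]
The measure $w$ is even, so $|\tilde w|\leq\frac12$. By \eqref{A2}, $I|\tilde w|\leq0.77\,\kappa P_0\sin^2\gamma$. Hence
\[
I\int\frac{\tilde w^2}{P}\,\d z\leq0.385\,\kappa\int\sin\gamma\,\d z\leq0.91\,\kappa\,.
\]
With $I\leq1.54\,\kappa P_0$, equation \eqref{Gperp} gives $IG_\perp\leq(\sqrt{16.1}+\sqrt{0.91})^2\kappa j_0^2\leq25\,\kappa j_0^2$.

\paragraph{The term $G_\E$.} From \eqref{U} and \eqref{source},
\[
G_\E=\frac{1}{6P_B^2}\int_{z_B}^\infty\frac{16C}{D^2}\Big(\chi_3^2+\frac{\chi_1^2}{p}\Big)\d z\leq\frac{p_BD_B^2}{P_B}\int_{z_B}^\infty\frac{n}{D^2}\,|\chi|^2\,\d z\,.
\]
Here $n/D^2\leq n_*/D_0^2$, $D_B^2\leq1.154\,D_0^2$, $P_0\leq1.151\,P_B$ and $\int|\chi|^2\d z\leq4.32$. So $G_\E\leq4n_*/P_0$. The bound on $j_0$ gives $n_*\leq2.35\,j_0^2$, and thus $IG_\E\leq15\,\kappa j_0^2$. Adding the two terms proves the last bound in \eqref{est}.

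\end{document}
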